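# Vector parking functions and tree inversions: a short proof by cutting off the first branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaydarov and Hopkins expressed the reversed sum enumerator of $\mathbf x$-parking functions, for every $\mathbf x\in\mathbb N^n$, as a weighted inversion enumerator of trees. Their proof passes through parking functions of multigraphs and two burning algorithms with their inverses. We give a short, self-contained proof by induction. We match the last entry of a parking function that is less than $x_1$ with the largest child of the root of a tree. After this refinement, both sides satisfy the same recurrence. The proof also gives a bijection.

## 1. The theorem and its history

Let $\mathbb N=\{0,1,2,\dots\}$ and $[m]_q=1+q+\dots+q^{m-1}$, with $[0]_q=0$. For $\mathbf x=(x_1,\dots,x_n)\in\mathbb N^n$, put $u_k=x_1+\dots+x_k$ and $u_0=0$. For a vector $\alpha$, let $N_\alpha(t)$ be the number of its entries that are less than $t$.

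A vector $\alpha\in\mathbb N^n$ is an **$\mathbf x$-parking function** if
$$N_\alpha(u_k)\ge k\qquad(1\le k\le n),$$
that is, if its $k$th smallest entry is less than $u_k$ for every $k$. In particular, all its entries are less than $u_n$. The set of these vectors is $\mathrm{PF}(\mathbf x)$. The **reversed sum** of $\alpha$ is
$$\operatorname{rsum}_{\mathbf x}(\alpha)=\sum_{k=1}^n(u_k-1)-\sum_w\alpha_w .$$

Let $\mathrm{RPT}(n+1)$ be the set of rooted plane trees on $n+1$ vertices. Their vertices are named $0,1,\dots,n$ in **preorder**: first the root, then the subtrees of its children from left to right, each in preorder. Write $\operatorname{par}_T(i)$ for the parent of $i$ and $\operatorname{outdeg}_T(i)$ for its number of children. Write $i\le_Tj$ if $i$ lies on the path from the root to $j$. A total order $\prec$ on the non-root vertices is **admissible** if $j\prec i$ whenever $i<j$ are siblings. The set of admissible orders is $\mathrm{AVO}(T)$.

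**Theorem 1** (Gaydarov–Hopkins [1, Theorem 1.8]). *For every $\mathbf x\in\mathbb N^n$,*
$$\sum_{\alpha\in\mathrm{PF}(\mathbf x)}q^{\operatorname{rsum}_{\mathbf x}(\alpha)}
=\sum_{T\in\mathrm{RPT}(n+1)}\Bigg(\sum_{\prec\,\in\mathrm{AVO}(T)}q^{\sum_{i\le_Tj,\ j\prec i}x_{\operatorname{par}_T(i)+1}}\Bigg)\prod_{i=1}^n[x_i]_q^{\operatorname{outdeg}_T(i-1)}.$$

### Previous results

The case $\mathbf x=(1,\dots,1)$ is due to Kreweras [2]. Yan [6] gave a tree inversion formula for $\mathbf x=(a,b,\dots,b)$. For general $\mathbf x$, Stanley and Pitman [5] counted $\mathrm{PF}(\mathbf x)$, and Kung and Yan [3] gave a formula for the left side that does not involve inversions.

To my knowledge, the only previous proof of Theorem 1 in full is the one in [1]. It has three layers.

1. Perkinson, Yang and Yu [4] give a depth-first version of Dhar's burning algorithm for parking functions of simple graphs, together with an inverse algorithm. They prove invertibility by comparing runs of the algorithms. They identify the inversion statistic by a separate edge-deletion argument.
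2. Both algorithms are extended to multigraphs [1, Theorem 3.3]. For the proof of correctness, the reader is referred to the argument in [4].
3. A further algorithm builds a multigraph while burning it. It is shown to simulate the multigraph algorithm after a relabeling that depends on the input, and it has its own inverse algorithm [1, Theorem 4.2].

### What is new

We replace all three layers by one recurrence, equation (2) below. The proof uses no graphical parking functions, auxiliary multigraph or burning algorithm, and it relies on no outside result.

Matching recursive decompositions of trees and parking functions is the method of Kreweras [2]. The obstacle for general $\mathbf x$ is that the weights depend on positions in preorder. To control these positions we cut off the *first* branch of the tree. The remaining tree is then constrained, because the children of its root must be smaller than the child that was removed. The new step is to find the counterpart of this constraint for parking functions. It gives a refined statement, Theorem 2, which can be proved by a direct induction.

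Our only lemma is a standard decomposition of integer sequences, used by Kung and Yan [3]. We include its short proof.

## 2. A refined statement

From now on $\mathbf x=(x_1,x_2,\dots)$ is an infinite sequence in $\mathbb N$; a finite one may be padded with zeros. Let $V$ be any set of $n\ge0$ positive integers. Define $\mathrm{PF}_V(\mathbf x)\subseteq\mathbb N^V$ and $\operatorname{rsum}_{\mathbf x}$ as above, with entries indexed by $V$. They depend only on $x_1,\dots,x_n$.

A **tree on $V$** is a tree with vertex set $V\cup\{0\}$, rooted at $0$. Draw the children of each vertex in decreasing order from left to right, and list the vertices in preorder, with the root in position $1$. For $i\in V$, let $p(i)$ be the position of the parent of $i$, and let $\operatorname{inv}(i)$ be the number of descendants of $i$ that are smaller than $i$. Put
$$\operatorname{wt}_{\mathbf x}(T)=\prod_{i\in V}[x_{p(i)}]_q\;q^{x_{p(i)}\operatorname{inv}(i)}.\tag{1}$$

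The right side of Theorem 1 is the sum of (1) over all trees on $\{1,\dots,n\}$. To see this, take a pair $(T,\prec)$ and rename each non-root vertex by its rank in $\prec$. Admissibility says exactly that the new names of siblings decrease from left to right. So, as noted in [1], each tree on $\{1,\dots,n\}$ arises exactly once. The vertex formerly named $j$ has position $j+1$, so the term of $(T,\prec)$ becomes (1).

We now define the statistic that drives the induction.

- The **lead** of a vector $\alpha\in\mathbb N^V$ is the largest $v\in V$ with $\alpha_v<x_1$.
- The **lead** of a tree on $V$ is the largest child of its root.

In either case the lead is $0$ if there is no such element. For parking functions and for trees, this happens exactly when $V$ is empty. For $v\in V\cup\{0\}$, set
$$P_V^{v}(\mathbf x)=\sum_{\substack{\alpha\in\mathrm{PF}_V(\mathbf x)\\ \text{of lead }v}}q^{\operatorname{rsum}_{\mathbf x}(\alpha)},\qquad
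W_V^{v}(\mathbf x)=\sum_{\substack{T\text{ a tree on }V\\ \text{of lead }v}}\operatorname{wt}_{\mathbf x}(T).$$

**Theorem 2.** *For all $\mathbf x$, $V$ and $v$, we have $P_V^v(\mathbf x)=W_V^v(\mathbf x)$.*

Taking $V=\{1,\dots,n\}$ and summing over $v$ gives Theorem 1.

## 3. The proof

**Lemma.** *Let $U$ be a finite set of positive integers and let $z\in\mathbb N^U$. There is exactly one $A\subseteq U$ such that $z|_A\in\mathrm{PF}_A(\mathbf x)$ and $z_w\ge u_{|A|+1}$ for all $w\in U\setminus A$.*

*Proof.* Suppose that $A$ has these properties, and let $a=|A|$. Then $A=\{w:z_w<u_{a+1}\}$, and $N_z(u_k)\ge k$ for $k\le a$. Hence $a$ is the least nonnegative integer with $N_z(u_{a+1})\le a$. This proves uniqueness.

Conversely, this least integer $a$ exists, since $|U|$ satisfies the inequality. Put $A=\{w:z_w<u_{a+1}\}$, so that $|A|\le a$. By minimality, $N_z(u_k)\ge k$ for $k\le a$, and all entries counted here are indexed by $A$. So $|A|=a$, and $A$ has both properties. ∎

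*Proof of Theorem 2.* For $F=P$ or $F=W$, write $F_V$ for the sum of $F_V^w$ over all $w\in V\cup\{0\}$, and $F_V^{<v}$ for the sum over those $w<v$. We show that both $P$ and $W$ satisfy, for $v\in V$,
$$F_V^{v}(\mathbf x)=\sum_{A\sqcup B=V\setminus\{v\}}[x_1]_q\;q^{x_1\#\{w\in A:\,w<v\}}\;F_A(\mathbf x')\;F_B^{<v}(\mathbf x''),\tag{2}$$
where $A$ and $B$ may be empty, and
$$a=|A|,\qquad \mathbf x'=(x_2,x_3,\dots),\qquad \mathbf x''=(x_1,x_{a+3},x_{a+4},\dots).$$
The theorem then follows by induction on $|V|$, because $P_V^0$ and $W_V^0$ both equal $1$ if $V$ is empty and $0$ otherwise.

**Trees.** Let $T$ have lead $v$. Let $A$ be the set of proper descendants of $v$, and let $B=V\setminus(A\cup\{v\})$. Delete the edge from $0$ to $v$. This leaves an arbitrary tree $T'$ on $A$, once its root $v$ is renamed $0$, and an arbitrary tree $T''$ on $B$ of lead less than $v$.

In the preorder of $T$, the vertices of $T'$ occupy positions $2,\dots,a+2$, and those of $T''$ occupy positions $1,a+3,a+4,\dots$. Each of the two trees appears in its own preorder. Separating the factor of $v$ in (1) gives
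$$\operatorname{wt}_{\mathbf x}(T)=[x_1]_q\;q^{x_1\#\{w\in A:\,w<v\}}\;\operatorname{wt}_{\mathbf x'}(T')\;\operatorname{wt}_{\mathbf x''}(T'').$$
So $W$ satisfies (2).

**Parking functions.** Let $u'_k$ and $u''_k$ be the partial sums of $\mathbf x'$ and $\mathbf x''$. Given $a$, put $d=u'_{a+1}=x_2+\dots+x_{a+2}$. Then
$$u_{k+1}=x_1+u'_k\quad(k\ge0),\qquad u_{a+1+k}=d+u''_k\quad(k\ge1).\tag{3}$$

Put $e_w=x_1$ for $w>v$, and $e_w=0$ for $w<v$. A vector $\alpha\in\mathbb N^V$ has lead $v$ exactly when $\alpha_v<x_1$ and $\alpha_w\ge e_w$ for all $w\ne v$. Apply the Lemma, with the sequence $\mathbf x'$, to the vector $(\alpha_w-e_w)_{w\ne v}$. It shows that the vectors of lead $v$ are obtained, each exactly once, from the formulas
$$\alpha_v=x_1-1-\ell,\qquad \alpha_w=\beta_w+e_w\ \ (w\in A),\qquad \alpha_w=\gamma_w+d\ \ (w\in B),\tag{4}$$
where
$$A\sqcup B=V\setminus\{v\},\qquad 0\le\ell<x_1,\qquad \beta\in\mathrm{PF}_A(\mathbf x'),$$
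and $\gamma\in\mathbb N^B$ satisfies $\gamma_w\ge e_w$ for all $w\in B$. Since $\mathbf x''$ begins with $x_1$, the last condition says exactly that $\gamma$ has lead less than $v$.

We claim that $\alpha\in\mathrm{PF}_V(\mathbf x)$ if and only if $\gamma\in\mathrm{PF}_B(\mathbf x'')$. We have $\alpha_v<x_1$, and $\alpha_w\le\beta_w+x_1$ for $w\in A$. So by (3),
$$N_\alpha(u_{k+1})\ge1+N_\beta(u'_k)\ge k+1\qquad(0\le k\le a).$$
Thus the first $a+1$ parking inequalities for $\alpha$ always hold. Moreover, all entries of $\alpha$ on $A\cup\{v\}$ are less than $x_1+u'_a=u_{a+1}$. So by (3) again,
$$N_\alpha(u_{a+1+k})=a+1+N_\gamma(u''_k)\qquad(1\le k\le|B|).$$
The remaining parking inequalities for $\alpha$ are therefore exactly those for $\gamma$, as claimed.

Finally, (3) and (4) give
$$\begin{aligned}
\sum_{k=1}^{n}(u_k-1)&=(x_1-1)+ax_1+|B|d+\sum_{k=1}^{a}(u'_k-1)+\sum_{k=1}^{|B|}(u''_k-1),\\
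\sum_{w\in V}\alpha_w&=(x_1-1-\ell)+x_1\#\{w\in A:w>v\}+|B|d+\sum_{w\in A}\beta_w+\sum_{w\in B}\gamma_w.
\end{aligned}$$
Subtracting, we get
$$\operatorname{rsum}_{\mathbf x}(\alpha)=\ell+x_1\#\{w\in A:w<v\}+\operatorname{rsum}_{\mathbf x'}(\beta)+\operatorname{rsum}_{\mathbf x''}(\gamma).\tag{5}$$
Summing $q^{\operatorname{rsum}_{\mathbf x}(\alpha)}$ over $A$, $\ell$, $\beta$ and $\gamma$ shows that $P$ satisfies (2). ∎

No step assumes that any $x_i$ is positive, so Theorem 1 is proved for all $\mathbf x\in\mathbb N^n$.

## 4. The bijective form

Gaydarov and Hopkins prove Theorem 1 by a bijection [1, Theorem 4.2]. The argument above gives a bijection between the same sets, preserving the same statistic. A **marked tree** on $V$ is a tree on $V$ together with integers $\ell_i$, for $i\in V$, such that $0\le\ell_i<x_{p(i)}$.

**Corollary 3.** *There is a lead-preserving bijection from $\mathrm{PF}_V(\mathbf x)$ to the marked trees on $V$ under which*
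$$\operatorname{rsum}_{\mathbf x}(\alpha)=\sum_{i\in V}\big(\ell_i+x_{p(i)}\operatorname{inv}(i)\big).$$

*Proof.* Send the empty vector to the one-vertex tree. Otherwise decompose $\alpha$ as in (4). By induction, $\beta$ and $\gamma$ correspond to marked trees $T'$ and $T''$, for the sequences $\mathbf x'$ and $\mathbf x''$ respectively. Rename the root of $T'$ as $v$, give it the mark $\ell$, and join it to the root of $T''$. Both decompositions in Section 3 are bijections, so this map is a bijection. It preserves the lead because $T''$ has lead less than $v$. The formula follows from (5). ∎

Unwinding this recursion visits the labels in depth-first order, as the algorithm of [1] does, and I do not claim that the resulting map is new. The simplification is in the proof: invertibility comes from the uniqueness in the Lemma, and the inversion statistic comes from the single subtraction (5).

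**Example.** Let $\mathbf x=(2,1,1,3)$ and $\alpha=(1,6,0,2)$. Then $(u_1,\dots,u_4)=(2,3,4,7)$, and the reversed sum is $12-9=3$.

The lead is $v=3$, and $\ell=1$. Deleting $\alpha_3$ and subtracting $x_1=2$ from the entry after it leaves $(1,6,0)$, indexed by $1,2,4$. The partial sums of $\mathbf x'$ begin $1,2,5$, so the Lemma gives $A=\{1,4\}$, $B=\{2\}$ and $d=5$. Hence $(\beta_1,\beta_4)=(1,0)$ and $\gamma_2=1$. Both $\beta$ and $\gamma$ have reversed sum $0$, and (5) reads $3=1+2\cdot1+0+0$.

In the resulting tree, the root has children $3,2$, and vertex $3$ has children $4,1$. The only nonzero mark is $\ell_3=1$. The only inversion is the pair $(3,1)$, and it has weight $x_1=2$.
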